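\documentclass{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Semiregular elements in arc-transitive graphs]{Semiregular elements in arc-transitive graphs of prime and of composite valency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20B25; Secondary 05E18}
\keywords{arc-transitive, semiregular, restricted Burnside problem}

\begin{abstract}
Spiga proved that the largest order of a semiregular automorphism tends to infinity with the number of vertices for cubic arc-transitive graphs, but not for cubic vertex-transitive graphs. We settle the arc-transitive problem in every valency $d\geq 2$: this order tends to infinity if and only if $d$ is prime.

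For each composite $d$ we construct infinitely many arc-transitive graphs of valency $d$ whose semiregular automorphisms all have order dividing $27$, and dividing $3$ when $3\nmid d$. For $d=4$ the value $3$ is best possible. The positive result extends to all locally quasiprimitive graphs of bounded valency.
\end{abstract}

\maketitle

\section{Introduction}

All groups are finite and, unless stated otherwise, all graphs are finite, connected and simple. For $G\leq\Aut(\Gamma)$, the graph $\Gamma$ is $G$-\emph{vertex-transitive} or $G$-\emph{arc-transitive} if $G$ is transitive on the vertex-set $V\Gamma$ or on the ordered pairs of adjacent vertices, respectively. We omit $G$ when $G=\Aut(\Gamma)$.

A permutation group is \emph{semiregular} if its point stabilisers are trivial, and a permutation is semiregular if the group it generates is. We write $\sigma(G)$ for the largest order of a semiregular element of $G$, and $\sigma(\Gamma)$ for $\sigma(\Aut(\Gamma))$, the action being on vertices.

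The Polycirculant conjecture of Maru\v{s}i\v{c}, Jordan and Klin predicted that $\sigma(\Gamma)>1$ for all vertex-transitive graphs with more than one vertex. It holds, for instance, for locally quasiprimitive graphs~\cite{GX} and for arc-transitive graphs of valency twice a prime~\cite{GV}, but Freedman and Lee~\cite{FL} have recently disproved it. Our subject is the following quantitative version, due to Cameron, Sheehan and Spiga~\cite[Conjecture~2]{CSS}.

\begin{conjecture}\label{conj}{\rm As $\Gamma$ ranges over the cubic vertex-transitive graphs, $\sigma(\Gamma)$ tends to infinity with $|V\Gamma|$.}
\end{conjecture}

We say that the conjecture \emph{holds for} a class of graphs if it is true with $\Gamma$ ranging over that class. Spiga~\cite[Theorems~1.2 and~1.3]{Spiga} refuted Conjecture~\ref{conj} with a family satisfying $\sigma(\Gamma)\leq 6$, and proved that it holds for cubic Cayley graphs and cubic arc-transitive graphs. Barbieri, Grazian and Spiga~\cite{BGS} then showed that the limit inferior of $\sigma(\Gamma)$ over cubic vertex-transitive graphs is exactly $6$. Morris, Spiga and Verret~\cite{MSV} showed that the cubic statement becomes true if semiregular elements are replaced by semiregular subgroups. We determine the valencies to which Spiga's theorem on arc-transitive graphs extends.

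\begin{theorem}\label{main}
Let $d\geq 2$. Conjecture~\ref{conj} holds for the arc-transitive graphs of valency $d$ if and only if $d$ is prime.
\end{theorem}

When $d$ is composite, the conjecture fails with a bound independent of $d$.

\begin{theorem}\label{neg}
For every composite $d$, there are infinitely many arc-transitive graphs of valency $d$ in which the order of every semiregular automorphism divides $3\gcd(d,9)$.
\end{theorem}

Contracting a perfect matching in Spiga's graphs gives $4$-valent graphs with an arc-transitive \emph{subgroup} $G$ satisfying $\sigma(G)\leq 6$. Theorem~\ref{neg} concerns the full automorphism group, and most of the work goes into controlling that group. In the first composite valency the bound is sharp, and we obtain an analogue of the theorem in~\cite{BGS}.

\begin{theorem}\label{four}
The limit inferior of $\sigma(\Gamma)$, as $\Gamma$ ranges over the arc-transitive graphs of valency $4$ and $|V\Gamma|\to\infty$, is $3$.
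\end{theorem}

The positive half of Theorem~\ref{main} is a special case of the next result. A graph is \emph{locally quasiprimitive} if, for every vertex $\alpha$, the group induced by $\Aut(\Gamma)_\alpha$ on the neighbourhood $\Gamma_\alpha$ is transitive, as are all its non-identity normal subgroups. Examples are the $2$-arc-transitive graphs and the arc-transitive graphs of prime valency.

\begin{theorem}\label{pos}
There is a function $F:\mathbb{N}^3\to\mathbb{N}$ with the following property. Let $\Gamma$ have maximum valency at most $d$, and let $G\leq\Aut(\Gamma)$ satisfy $\sigma(G)\leq k$. If $G$ and each of its non-semiregular normal subgroups have at most $m$ orbits on $V\Gamma$, then $|V\Gamma|\leq F(d,k,m)$.

In particular, for every $d$, Conjecture~\ref{conj} holds for the Cayley graphs and for the locally quasiprimitive graphs of maximum valency at most $d$.
\end{theorem}

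The same method shows that every counterexample to the original conjecture shares the main feature of Spiga's. For $M\unlhd G\leq\Aut(\Gamma)$, the \emph{normal quotient} $\Gamma/M$ has the $M$-orbits as vertices, two distinct orbits being adjacent when some edge of $\Gamma$ joins them.

\begin{theorem}\label{cubic}
Let $(\Gamma_i)$ be a sequence of cubic vertex-transitive graphs with $|V\Gamma_i|\to\infty$ and $\sigma(\Gamma_i)\leq k$. Then, for all large $i$, the graph $\Gamma_i$ has a normal quotient which is a cycle of length $2^{j_i}u_i$, where $u_i\leq k$ and $j_i\to\infty$. Moreover, $|V\Gamma_i|$ is a power of $2$ for only finitely many $i$.
\end{theorem}

The positive results follow the strategy of~\cite{Spiga}. They depend on the solution of the restricted Burnside problem and on the Classification of the Finite Simple Groups, and we give no explicit $F$. The proof of Theorem~\ref{neg} is elementary. It takes from~\cite[Section~5]{Spiga} the idea of extending a $3$-group of class $2$ and exponent $3$ by a $2$-group whose large cyclic subgroups meet a vertex-stabiliser. We do not know the exact limit inferior for any composite $d>4$.

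\subsection{Structure of the paper}
Section~\ref{example} describes the configuration of lines which rules out semiregular involutions in our graphs. Section~\ref{basic} contains preliminary lemmas. In Section~\ref{proofs} we prove Theorems~\ref{pos} and~\ref{cubic}, and deduce Theorems~\ref{main} and~\ref{four} assuming Theorem~\ref{neg}. That theorem is proved in Section~\ref{construction}.

\section{The field $\F_9$ and a configuration of lines}\label{example}

Let $n\geq 16$ be a power of $2$ and put $r=n/4$. Write $\F_9=\F_3(\zeta)$ with $\zeta^2=1-\zeta$, so that $\zeta^4=-1$. We regard
$$U=\F_9[t]/(t^r-\zeta)$$
as a vector space over $\F_3$. (This module occurs as $W_+$ in~\cite[Section~5]{Spiga}.) Since $t^n=-1$, the line $L_k=\F_3t^k$ is well defined for $k\in\Z_n$. The space $U$ is the direct sum of the planes $\F_9t^k$ with $0\leq k<r$, and the four lines of $\F_9t^k$ are $L_k$, $L_{k+r}$, $L_{k+2r}$ and $L_{k+3r}$. In particular, the lines $L_k$ are distinct and span $U$.

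\begin{lemma}\label{lines}
For every $s\in\Z_n$, each of the permutations $L_k\mapsto L_{k+s}$ and $L_k\mapsto L_{s-k}$ is induced by an element of $\GL(U)$. No $\mu\in\GL(U)$ with $\mu^2=1$ induces $L_k\mapsto L_{k+n/2}$, or induces $L_k\mapsto L_{s-k}$ with $s$ even.
\end{lemma}
\begin{proof}
Multiplication by $t$ induces $L_k\mapsto L_{k+1}$. Consider the $\F_3$-linear map defined by $\xi t^k\mapsto \xi^3t^{-k}$ for $\xi\in\F_9$ and $0\leq k<r$. As $\zeta^3=-\zeta^{-1}$, it sends $t^{k+jr}$ to $\pm t^{-k-jr}$, and so it induces $L_k\mapsto L_{-k}$. The first assertion follows.

If $\mu^2=1$, then $\mu$ has an eigenvector in every plane that it preserves. The permutation $L_k\mapsto L_{k+n/2}$ preserves the set of lines of the plane $\F_9$ and fixes none of them. If $s=2s'$ and $k=s'+r/2$, then $s-(k+jr)=k-(j+1)r$. So reflection in $s$ permutes the lines of $\F_9t^k$ as $j\mapsto -j-1$ permutes $\Z_4$, again with no fixed point. This gives the second assertion.
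\end{proof}

\section{Some basic results}\label{basic}

We use two deep facts. The first is the solution of the restricted Burnside problem~\cite{HH,Z1,Z2}: the order of a finite group is bounded in terms of its exponent and its number of generators. The second is a well-known consequence of the Classification: the order of a finite simple group is bounded in terms of its largest prime divisor (see, for instance, the proof of~\cite[Lemma~3.5]{Spiga}).

\begin{lemma}\label{fixed}
If a non-identity automorphism of $\Gamma$ fixes a vertex, then it fixes some vertex $\beta$ and acts non-trivially on $\Gamma_\beta$.
\end{lemma}
\begin{proof}
By connectedness, some fixed vertex is adjacent to a vertex that is moved.
\end{proof}

The generating set in the next proof comes from the proof of~\cite[Theorem~1.4]{Spiga}. For the transitive case see also~\cite[Theorem~5]{BS}.

\begin{lemma}\label{burnside}
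Let $\Gamma$ have maximum valency at most $d$ and let $M\leq\Aut(\Gamma)$ have at most $m$ orbits. Then $|V\Gamma|$ is bounded in terms of $d$, $m$ and the exponent of $M$.
\end{lemma}
\begin{proof}
Let $R$ be a maximal set of vertices that induces a connected subgraph and meets each $M$-orbit at most once. If $R^M\neq V\Gamma$, then some vertex of $R^M$, and hence some vertex of $R$, has a neighbour outside $R^M$, contrary to maximality. So $R^M=V\Gamma$. For each $\beta$ adjacent to a vertex of $R$, choose $x_\beta\in M$ with $\beta\in R^{x_\beta}$. These elements, at most $dm$ in number, generate a subgroup $X$ such that $R^X$ is closed under adjacency. Thus $|V\Gamma|\leq m|X|$, and $|X|$ is bounded by the solution of the restricted Burnside problem.
\end{proof}

\begin{lemma}\label{normal}
Let $\Gamma$ have maximum valency at most $d$ and let $G\leq\Aut(\Gamma)$ satisfy $\sigma(G)\leq k$. Then $G$ has a normal subgroup $M$, of exponent bounded in terms of $d$ and $k$, such that either $M=G$ or $M$ is not semiregular.
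\end{lemma}
\begin{proof}
Let $N$ be maximal among the semiregular normal subgroups of $G$. Its exponent divides $k!$, so if $N=G$ we are done. Otherwise let $M/N$ be a minimal normal subgroup of $G/N$. Then $M$ is not semiregular, and $M/N\cong T^\ell$ for a simple group $T$, possibly abelian. By Lemma~\ref{fixed}, elements of prime order greater than $d$ are semiregular. So every prime divisor of $|G|$ is at most $\max(d,k)$, and $|T|$ is bounded in terms of $d$ and $k$. The exponent of $M$ divides $k!\,|T|$.
\end{proof}

Let $\Omega$ be a finite set and let $\theta:\Omega\times\Omega\to\F_3$ be non-zero and antisymmetric. We denote by $H(\theta)$ the group of all $h\in\Sym(\Omega)$ for which there is a \emph{sign} $s(h)=\pm1$ with
$$\theta(u^h,v^h)=s(h)\theta(u,v)\quad\textrm{for all }u,v\in\Omega.$$
The connection set in the next proof is of a kind familiar from digraphical regular representations~\cite{Babai}.

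\begin{lemma}\label{theta}
For every $a\geq 2$ there is such a $\theta$ with $|\Omega|=a$ for which $H(\theta)$ is transitive, contains an element of sign $-1$, and has Sylow $3$-subgroups of exponent $\gcd(a,3)$.
\end{lemma}
\begin{proof}
For $a=2$ any non-zero antisymmetric $\theta$ will do. For $a\geq 3$, write $a=m_1\cdots m_k$ with $m_j\geq 3$ and $9\nmid m_j$ for every $j$. Let $\Omega=\Z_{m_1}\times\cdots\times\Z_{m_k}$, with standard generators $f_1,\ldots,f_k$. Put $s_j=f_1+\cdots+f_j$ and $S=\{f_1,\ldots,f_k,s_1,\ldots,s_k\}$, so that $S\cap -S=\emptyset$. Write $u\to v$ if $v-u\in S$. Define $\theta(u,v)$ to be $1$ if $u\to v$, to be $-1$ if $v\to u$, and to be $0$ otherwise. Then $H(\theta)$ contains the translations, and the inversion of $\Omega$ has sign $-1$.

An element $h\in H(\theta)$ of order $3$ preserves the relation $\to$. Suppose that it fixes $0$, and hence $S$ setwise. The only arcs inside $S$ are $s_{j-1}\to s_j$ and $f_j\to s_j$, for $2\leq j\leq k$. They form a tree directed towards $s_k$ in which all in-valencies are at most $2$. So $h$ fixes $S$ pointwise. In the same way $h$ fixes the out-neighbours of each of its fixed points, and as $S$ generates $\Omega$ we get $h=1$, a contradiction. Hence point stabilisers have order coprime to $3$, and the Sylow $3$-subgroup of the translation group is a Sylow subgroup of $H(\theta)$.
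\end{proof}

\section{Proof of Theorems~\ref{main}, \ref{four}, \ref{pos} and~\ref{cubic}}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{pos}]
The subgroup $M$ of Lemma~\ref{normal} has at most $m$ orbits, so Lemma~\ref{burnside} gives the function $F$. For a Cayley graph we take $G$ regular and $m=1$.

Let $\Gamma$ be locally quasiprimitive and let $G=\Aut(\Gamma)$. Then $G$ is edge-transitive and has at most two orbits on vertices. Let $M\unlhd G$ be non-semiregular. By Lemma~\ref{fixed}, $M_\beta$ is non-trivial on $\Gamma_\beta$ for some $\beta$, so $M_\gamma$ is transitive on $\Gamma_\gamma$ for every $\gamma\in\beta^G$. If $\beta^G=V\Gamma$, then $M$ is edge-transitive and has at most two orbits. Otherwise $\Gamma$ is bipartite with parts $\beta^G$ and $A$, say. Vertices of $A$ with a common neighbour lie in the same $M$-orbit, so $A$ is an $M$-orbit. Every other $M$-orbit then contains a neighbour of a given vertex of $A$. In both cases we may take $m=d+1$.
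\end{proof}

\begin{lemma}\label{twogroups}
Let $G\leq\Aut(\Gamma)$ be a $2$-group with $\sigma(G)\leq k$. Suppose that $\Gamma$ is either cubic and $G$-vertex-transitive, or $4$-valent and $G$-arc-transitive. Then $|V\Gamma|$ is bounded in terms of $k$.
\end{lemma}
\begin{proof}
Choose $N\unlhd G$ maximal such that $\Gamma/N$ has the same valency as $\Gamma$. By Lemma~\ref{fixed}, the kernel of the action of $G$ on the $N$-orbits is semiregular, and so equals $N$. If $gN$ is semiregular on $\Gamma/N$, then a power of $g$ fixing a vertex lies in $N$ and hence is trivial. Thus $\sigma(G/N)\leq k$. As the exponent of $N$ divides $k!$, by Lemma~\ref{burnside} it suffices to bound the order of $\Gamma/N$. So we may assume that $N=1$, and also that $\ell=|V\Gamma|/2\geq 3$.

Let $z$ be a central involution of $G$. It fixes no vertex, and $\Gamma/\langle z\rangle$ has smaller valency than $\Gamma$. In the arc-transitive case this valency divides $4$. So in both cases $\Gamma/\langle z\rangle$ is a cycle of length $\ell$. Choose $\rho\in G$ rotating this cycle by one step in the $4$-valent case, and by two steps in the cubic case.

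Suppose that $\rho^j$ fixes a vertex $\alpha$. Then it fixes $\alpha^{\langle\rho,z\rangle}$ pointwise. In the $4$-valent case this set is $V\Gamma$. In the cubic case it contains every second $\langle z\rangle$-orbit. Adjacent orbits are joined by a perfect matching or by $K_{2,2}$, so in a cubic graph each orbit is joined by a matching to one of its two neighbours. Hence $\rho^j=1$ in both cases. Therefore $\rho$ is semiregular of order at least $\ell/2$, and $\ell\leq 2k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cubic}]
Let $G=\Aut(\Gamma_i)$, let $M$ be as in Lemma~\ref{normal}, and let $\ell_i$ be the number of $M$-orbits. By Lemma~\ref{burnside}, $\ell_i\to\infty$, so we may assume that $\ell_i\geq 3$. Then $M\neq G$, and $M_\alpha$ is non-trivial on the neighbourhood of each vertex $\alpha$. It is not transitive there, for otherwise $M$ would have at most two orbits. Thus $M_\alpha$ induces a group of order $2$, and so does its normaliser $G_\alpha$. It follows that $\Gamma_i/M$ has valency at most $2$, and so is a cycle. Also, by Lemma~\ref{fixed}, $G_\alpha$ is a $2$-group.

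The group $G$ induces on the cycle a subgroup of index at most $2$ in the dihedral group. So it induces a rotation whose order is the odd part $u_i$ of $\ell_i$. This rotation is induced by an element of odd order, which is semiregular; hence $u_i\leq k$. Finally, if $|V\Gamma_i|$ is a power of $2$, then $G$ is a $2$-group and Lemma~\ref{twogroups} applies.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{four}]
Transitive groups of prime degree are primitive, so Theorem~\ref{main} follows from Theorems~\ref{pos} and~\ref{neg}.

By Theorem~\ref{neg}, the limit inferior in Theorem~\ref{four} is at most $3$. Let $\Gamma$ be $4$-valent and arc-transitive with $\sigma(\Gamma)\leq 2$; we must bound $|V\Gamma|$. If a vertex-stabiliser induces $\Alt(4)$ or $\Sym(4)$ on the neighbourhood, we use Theorem~\ref{pos}. Otherwise it induces a $2$-group. By Lemma~\ref{fixed}, every automorphism of odd prime order would then be semiregular. So $\Aut(\Gamma)$ is a $2$-group, and we use Lemma~\ref{twogroups}.
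\end{proof}

\section{Proof of Theorem~\ref{neg}}\label{construction}

Let $d$ be composite. We write $d=ae$ as follows. If $d=4$, let $e=2$. If $d$ is a larger power of $2$, let $e=4$. Otherwise let $e$ be an odd prime divisor of $d$. Thus
\begin{equation}\label{ae}
a\geq 2,\qquad 9\nmid e,\qquad\textrm{and either }a=2\textrm{ or }e\geq 3.
\end{equation}
Fix $\Omega$, $\theta$ and $H=H(\theta)$ as in Lemma~\ref{theta}, and fix $n$ and $U$ as in Section~\ref{example}. We construct a graph $\Sigma$ of valency $e$, replace each of its edges by $a$ parallel edges to get a multigraph $\Delta$, and take a regular cover $\Gamma$ of $\Delta$.

Let $b_i$, for $i\in\Z_e$, be the standard basis of $\Z_n^e$. The vertices of $\Sigma$ are the vectors whose coordinate sum is $0$ or $1$. For each $x$ of sum $0$ and each $i\in\Z_e$, there is an edge $(x,i)$ with \emph{tail} $x$, \emph{head} $x+b_i$ and \emph{direction} $i$. Tails and heads serve only to orient the edges for reference. So $\Sigma$ is a connected bipartite graph of valency $e$ with $2n^{e-1}$ vertices. For $e=2$ it is a cycle.

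\begin{lemma}\label{sigma}
The graph $\Sigma$ has girth at least $6$, and its hexagons are the walks with directions $(i,j,k,i,j,k)$, where $i,j,k$ are distinct. Every edge lies on a cycle, and a subgraph with at most $9$ edges contains at most one cycle.
\end{lemma}
\begin{proof}
A walk of length $4$ or $6$ is closed exactly when the directions in odd positions and those in even positions form the same multiset. Consecutive edges of a cycle have different directions. This excludes $4$-cycles and forces opposite edges of a hexagon to have the same direction, giving the first assertion. Hence every edge lies on a cycle, and a path of length $3$ lies on at most one hexagon.

Two cycles with at most one common vertex have at least $12$ edges in total. If two distinct cycles meet in more vertices, their union contains three internally disjoint paths with the same ends. Any two of these have total length at least $6$. So if there are at most $9$ edges, all three have length $3$, and each lies on two hexagons, a contradiction.
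\end{proof}

The edges of $\Delta$ are the pairs $(\varepsilon,u)$, where $\varepsilon$ is an edge of $\Sigma$ and $u\in\Omega$. Such an edge has the same tail, head and direction as $\varepsilon$, and we call $u$ its \emph{label}. Let $C$ be the $\F_3$-space with basis $\{c_{\varepsilon,u}\}$ indexed by the edges of $\Delta$, and let $W=\bigoplus_{i\in\Z_e}U_i$ be a direct sum of copies of $U$. For $x\in\Z_n^e$ put
$$\lambda_i(x)=x_i+4x_{i+1}\in\Z_n,$$
and for $\varepsilon=(x,i)$ put
$$w_\varepsilon=t^{\lambda_i(x)}\in U_i,$$
with the exponent taken in $\{0,\ldots,n-1\}$. As $\lambda_i(b_i-b_{i+1})=-3$ is a unit, the $w_\varepsilon$ span all the lines $L_k$ of all the $U_i$. In particular they span $W$. When $e\geq 3$ we shall use the vectors
\begin{equation}\label{yi}
y^{(i)}=4b_i-b_{i+1}-3b_{i+2},\qquad\textrm{for which }\lambda_i(y^{(i)})=0.
\end{equation}

Define an alternating bilinear map $J:C\times C\to W$ by
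$$J(c_{\varepsilon,u},c_{\delta,v})=\begin{cases}\theta(u,v)w_\varepsilon&\textrm{if }\varepsilon=\delta,\\0&\textrm{otherwise,}\end{cases}$$
and let $P$ be the group $C\times W$ with product
$$(c,w)(c',w')=(c+c',\,w+w'+J(c,c')).$$
Then $P$ has exponent $3$, the subgroup $0\times W$ is central, and the commutator of $(c,w)$ and $(c',w')$ is $(0,-J(c,c'))$.

We use the standard voltage construction (see~\cite{MNS}). The \emph{voltage} of a walk $\omega$ in $\Delta$ is the ordered product in $P$ of the elements $(\pm c_{\varepsilon,u},0)$ along $\omega$, with sign $+$ for a step from tail to head and $-$ otherwise. We write $[\omega]\in C$ for its first coordinate. Form the graph on $V\Sigma\times P$ in which $(x,p)$ is adjacent to $(x+b_i,\,p\,(c_{\varepsilon,u},0))$ for every $\varepsilon=(x,i)$ and $u\in\Omega$. Let $\Gamma$ be the connected component of $(0,1)$.

Then $\Gamma$ is a simple bipartite graph of valency $d$ covering $\Delta$, and its edges inherit directions and labels. The voltages of the closed walks at $0$ form a subgroup $N$ of $P$. Acting by left multiplication, $N$ is regular on each fibre, and it is the group of all automorphisms of $\Gamma$ inducing the identity on $\Delta$. So
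\begin{equation}\label{order}
|V\Gamma|=2n^{e-1}|N|,\qquad\textrm{where $N$ has exponent }3.
\end{equation}
A lift of a closed walk of $\Delta$ is closed exactly when the voltage is trivial. In particular:
\begin{description}
\item[(i)] if $\omega$ is the projection of a closed walk of $\Gamma$, then $[\omega]=0$;
\item[(ii)] if $\omega$ is a closed walk of $\Delta$, then every lift of $\omega^3$ is closed.
\end{description}
By~(i), a closed walk of $\Gamma$ never passes over an edge of $\Sigma$ exactly once.

Our first task is to show that every automorphism of $\Gamma$ comes from $\Delta$. For $\pi\in\Sym(\Z_e)$, let $x\mapsto x^\pi$ be the linear map sending $b_i$ to $b_{\pi(i)}$.

\begin{lemma}\label{project1}
Every $\varphi\in\Aut(\Gamma)$ permutes the fibres over the vertices of $\Sigma$. It induces either a map $x\mapsto z+x^\pi$ with $z$ of sum $0$, or a map $x\mapsto z-x^\pi$ with $z$ of sum $1$.
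\end{lemma}
\begin{proof}
We claim that two edges at a vertex of $\Gamma$ have the same direction if and only if they lie on a common $6$-cycle. If they have the same direction, they project to a pair of parallel edges. These form a closed walk whose voltage has order $3$, and its cube lifts to the required cycle.

Conversely, a $6$-cycle passes over at most three edges of $\Sigma$, and these form a tree. Suppose that the tree has more than one edge. Then it has two pendant edges, each traversed an even number of times, so one of them is traversed exactly twice. These two steps are consecutive and opposite, and by~(i) they have the same label. So the cycle backtracks, which is absurd. This proves the claim.

Call a walk of $\Gamma$ \emph{straight} if consecutive edges have different directions. For closed walks we also require this of the last and first edges. By the claim, $\varphi$ preserves straightness. We show that a straight walk with directions $(i,j,k)$ extends to a straight closed walk of length $18$ if and only if $i\neq k$. If $i\neq k$, the walk lies over part of a hexagon, and we use~(ii).

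Conversely, a straight closed walk of length $18$ passes over at most $9$ edges of $\Sigma$. They form a connected subgraph of minimum valency at least $2$, which by Lemma~\ref{sigma} is a cycle, of length $\ell\geq 6$ say. The walk winds round it $18/\ell$ times in the same sense, and $3$ divides $18/\ell$ by~(i). So the cycle is a hexagon and $i\neq k$.

At each vertex $\alpha$, the automorphism $\varphi$ induces a permutation $\pi_\alpha$ of the directions. Let $\{\alpha,\beta\}$ be an edge of direction $j$. Clearly $\pi_\alpha(j)=\pi_\beta(j)$. For $i\neq j$, consider a walk with directions $(i,j,i)$ and middle edge $\{\alpha,\beta\}$. By what we have just shown, the first and last edges of its image have the same direction, that is, $\pi_\alpha(i)=\pi_\beta(i)$. So $\pi_\alpha=\pi$ is independent of $\alpha$.

Write $\bar\alpha$ for the projection of $\alpha$ to $\Sigma$. If $\varphi$ preserves the two parts of $\Gamma$, then $\overline{\alpha^\varphi}-\bar\alpha^\pi$ is constant along edges. If it swaps them, then $\overline{\alpha^\varphi}+\bar\alpha^\pi$ is. The lemma follows by connectedness.
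\end{proof}

Let $\varepsilon$ be an edge of $\Sigma$, and let $\gamma$ be a walk of $\Delta$ from its head to its tail which does not pass over $\varepsilon$. One exists by Lemma~\ref{sigma}. Let $\omega_u$ be the closed walk consisting of $(\varepsilon,u)$ followed by $\gamma$. Since $[\omega_u]=c_{\varepsilon,u}+[\gamma]$, we have $J([\omega_u],[\omega_v])=\theta(u,v)w_\varepsilon$. Therefore
\begin{equation}\label{kappa}
\kappa(\varepsilon,u,v)=\omega_u\omega_v\omega_u^{-1}\omega_v^{-1}\quad\textrm{has voltage }(0,-\theta(u,v)w_\varepsilon).
\end{equation}
The same holds if the $\omega_u$ cross $\varepsilon$ from head to tail. This voltage is central, so it is unchanged when the base point is moved along a walk.

\begin{lemma}\label{project2}
Every $\varphi\in\Aut(\Gamma)$ induces an automorphism of $\Delta$.
\end{lemma}
\begin{proof}
Let $g$ be the automorphism induced on $\Sigma$. Fix $\varepsilon=(x,i)$ and walks $\omega_u$ as above. For $\alpha$ in the fibre over $x$, let $f(\alpha,u)$ be the label of the $\varphi$-image of the edge at $\alpha$ lying over $(\varepsilon,u)$. Then $f(\alpha,\cdot)$ is a permutation of $\Omega$, and we must show that it does not depend on $\alpha$.

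For a closed walk $\omega$ at $x$, write $\alpha\omega$ for the end of its lift at $\alpha$. Let $\Pi$ be the set of closed walks at $x$ not passing over $\varepsilon$. The fundamental group of $\Delta$ at $x$ is transitive on the fibre, and is generated by $\Pi$ and the $\omega_u$. So it suffices to show that $f$ is invariant under these walks.

Let $\omega\in\Pi$. By~(ii), the lift of $(\omega_u\omega)^3$ at $\alpha$ is closed. Its image under $\varphi$ passes over $\varepsilon^g$ exactly three times, always in the same sense. By~(i), the three labels are equal. Thus $f(\alpha\omega_u\omega,u)=f(\alpha,u)$. Comparing with the case of trivial $\omega$, we obtain
$$f(\alpha\omega_u,u)=f(\alpha,u)\quad\textrm{and}\quad f(\alpha\omega,u)=f(\alpha,u)$$
for all $\alpha$, $u$ and $\omega\in\Pi$. It remains to prove that $f(\alpha\omega_v,u)=f(\alpha,u)$ for $v\neq u$. If $a=2$, this holds because a permutation of two points is determined by one value. So by~\eqref{ae} we may assume that $e\geq 3$.

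Let $\delta=(x+y^{(i)},i)$, so that $w_\delta=w_\varepsilon$ by~\eqref{yi}. A hexagon through $\delta$ has just one other edge of direction $i$, namely $(x+y^{(i)}+b_k-b_j,i)$ for some $j,k\neq i$. Hence it avoids $\varepsilon$. Form $\kappa(\delta,v,u)$ using this hexagon, and move its base point to $x$ without passing over $\varepsilon$. We obtain $\kappa\in\Pi$ with voltage $(0,\theta(u,v)w_\varepsilon)$.

By~\eqref{kappa}, the walks $\omega_u\omega_v\kappa$ and $\omega_v\omega_u$ have the same voltage. So their lifts at $\alpha$ have the same end, and so do the $\varphi$-images of these lifts. Each image passes over $\varepsilon^g$ twice, and all four passages have the same sense. By~(i), the multisets
$$\{f(\alpha,u),\,f(\alpha\omega_u,v)\}\quad\textrm{and}\quad\{f(\alpha,v),\,f(\alpha\omega_v,u)\}$$
are equal. As $f(\alpha,u)\neq f(\alpha,v)$, we conclude that $f(\alpha,u)=f(\alpha\omega_v,u)$.
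\end{proof}

An automorphism $h$ of $\Delta$ has the form $(\varepsilon,u)\mapsto(\varepsilon^g,u^{h_\varepsilon})$, with $g\in\Aut(\Sigma)$ and $h_\varepsilon\in\Sym(\Omega)$. We say that $h$ \emph{lifts} if it is induced by an automorphism of $\Gamma$.

\begin{lemma}\label{lift}
The automorphism $h$ lifts if and only if every $h_\varepsilon$ lies in $H$ and there is $\mu\in\GL(W)$ with
\begin{equation}\label{mu}
w_\varepsilon^\mu=s(h_\varepsilon)\,w_{\varepsilon^g}\quad\textrm{for every edge $\varepsilon$ of }\Sigma.
\end{equation}
In this case, $h^2=1$ implies $\mu^2=1$.
\end{lemma}
\begin{proof}
Suppose that the condition holds. Map $c_{\varepsilon,u}$ to $\pm c_{(\varepsilon,u)^h}$, with sign $+$ if $g$ preserves the parts of $\Sigma$ and $-$ otherwise, and act on $W$ by $\mu$. This respects $J$, and so defines an automorphism $\psi$ of $P$. It sends the voltage of each walk to the voltage of its $h$-image. So $(x,p)\mapsto(x^g,p^\psi)$ is an automorphism of the graph on $V\Sigma\times P$. Composing with a suitable left multiplication, we obtain one which preserves the component $\Gamma$ and induces $h$.

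Conversely, suppose that $h$ lifts. Then a closed walk has trivial voltage if and only if its $h$-image does. Apply this to products of the walks $\kappa(\varepsilon,u,v)$, moved to a common base point. By~\eqref{kappa}, the two families
$$\theta(u,v)w_\varepsilon\qquad\textrm{and}\qquad\theta(u^{h_\varepsilon},v^{h_\varepsilon})w_{\varepsilon^g},$$
indexed by the triples $(\varepsilon,u,v)$, satisfy the same linear relations. Both span $W$, so some $\mu\in\GL(W)$ maps the first family to the second. Taking $\theta(u,v)\neq 0$ shows that $w_\varepsilon^\mu=s\,w_{\varepsilon^g}$ for some $s=\pm1$. Letting $u$ and $v$ vary then shows that $h_\varepsilon\in H$ and $s=s(h_\varepsilon)$.

Finally, if $h^2=1$, then $g^2=1$ and $h_\varepsilon h_{\varepsilon^g}=1$. So $\mu^2$ fixes every $w_\varepsilon$.
\end{proof}

We record how the maps of Lemma~\ref{project1} with $\pi=1$ act on edges:
\begin{equation}\label{edges}
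\begin{array}{lll}
x\mapsto z+x:&(x,i)\mapsto(z+x,i),&\lambda_i(x)\mapsto\lambda_i(z)+\lambda_i(x);\\[2pt]
x\mapsto z-x:&(x,i)\mapsto(z-b_i-x,i),&\lambda_i(x)\mapsto\lambda_i(z)-1-\lambda_i(x).
\end{array}
\end{equation}

\begin{lemma}\label{arc}
The graph $\Gamma$ is arc-transitive. For every automorphism of $\Gamma$, the permutation $\pi$ of Lemma~\ref{project1} is a translation of $\Z_e$.
\end{lemma}
\begin{proof}
The translations by vectors of sum $0$, the cyclic shift of the coordinates and the map $x\mapsto b_0-x$ generate an arc-transitive group on $\Sigma$. For each of these generators $g$ there is $\mu\in\GL(W)$ with $w_\varepsilon^\mu=\pm w_{\varepsilon^g}$ for all $\varepsilon$. For the shift, we permute the summands $U_i$. For the others, we use~\eqref{edges} and Lemma~\ref{lines} in each summand. Choosing each $h_\varepsilon\in H$ with the appropriate sign, we obtain an automorphism of $\Delta$ that induces $g$ and lifts.

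Also, for any $h_0\in H$, the automorphism with $g=1$ and all $h_\varepsilon=h_0$ lifts, with $\mu=s(h_0)$. As $H$ is transitive, $\Aut(\Gamma)$ is transitive on the arcs of $\Delta$. As $N$ is transitive on each fibre, $\Gamma$ is arc-transitive.

The second assertion is trivial for $e=2$, so let $e\geq 3$. The edges $(0,i)$ and $(y^{(i)},i)$ have the same vector $w_\varepsilon$. By~\eqref{mu}, the vectors attached to their images span the same line. These images have direction $\pi(i)$, and their tails differ by $\pm(y^{(i)})^\pi$. Hence $\lambda_{\pi(i)}((y^{(i)})^\pi)=0$. This value is $0$ if $\pi(i)+1=\pi(i+1)$, is $-8$ if $\pi(i)+1=\pi(i+2)$, and is $4$ otherwise. Since $n\geq 16$, we get $\pi(i+1)=\pi(i)+1$ for every $i$.
\end{proof}

\begin{lemma}\label{involutions}
Every involution in $\Aut(\Gamma)$ fixes a vertex.
\end{lemma}
\begin{proof}
Let $\varphi$ be an involution, inducing $g:x\mapsto z\pm x^\pi$ on $\Sigma$. The fibres have odd size, so it suffices to show that $g$ fixes a vertex of $\Sigma$. We have $g^2=1$ and $\pi^2=1$, and the map $\mu$ of Lemma~\ref{lift} satisfies $\mu^2=1$.

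Suppose that $\pi=1$, so that $\mu$ preserves each $U_i$. If $g:x\mapsto z-x$, then $z$ has sum $1$ and some $z_i$ is odd. Then $s=\lambda_i(z)-1$ is even, and by~\eqref{edges} the map $\mu$ induces $L_k\mapsto L_{s-k}$ on $U_i$. This contradicts Lemma~\ref{lines}. So $g:x\mapsto z+x$, with $2z=0$. If $z\neq 0$, then some $z_i$ equals $n/2$. Then $\lambda_i(z)=n/2$ and $\mu$ induces $L_k\mapsto L_{k+n/2}$ on $U_i$, which again contradicts Lemma~\ref{lines}. So $g=1$.

Suppose that $\pi\neq 1$. By Lemma~\ref{arc}, $e$ is even and $\pi(i)=i+e/2$. If $g:x\mapsto z-x^\pi$, then $g^2=1$ gives $z^\pi=z$, and so $z$ has even sum, a contradiction. Thus $g:x\mapsto z+x^\pi$ and $z^\pi=-z$. Every vector $x$ with $x_i=z_i+x_{i+e/2}$ for $0\leq i<e/2$ satisfies $x=z+x^\pi$. The sum of such a vector is
$$\sum_{0\leq i<e/2}z_i+2\sum_{0\leq i<e/2}x_{i+e/2}.$$
The coordinates $x_{i+e/2}$ are free, so we can make this sum $0$ or $1$. Hence $g$ fixes a vertex of $\Sigma$.
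\end{proof}

\begin{proof}[Proof of Theorem~\ref{neg}]
For each power $n\geq 16$ of $2$ we have constructed an arc-transitive graph $\Gamma$ of valency $d$, and $|V\Gamma|\to\infty$ with $n$ by~\eqref{order}. Let $\varphi\in\Aut(\Gamma)$ be semiregular. Its order divides $|V\Gamma|$, and is odd by Lemma~\ref{involutions}. By~\eqref{order}, it is therefore a power of $3$.

The maps of Lemma~\ref{project1} with $\pi=1$ form a $2$-group, and $9\nmid e$. So by Lemma~\ref{arc}, $\varphi^{\gcd(e,3)}$ acts trivially on $\Sigma$. By Lemma~\ref{lift}, this power acts on the labels over each edge of $\Sigma$ as a $3$-element of $H$. By Lemma~\ref{theta}, $\varphi^{\gcd(e,3)\gcd(a,3)}$ is trivial on $\Delta$, and so lies in $N$. As $N$ has exponent $3$, the order of $\varphi$ divides $3\gcd(e,3)\gcd(a,3)$, which divides $3\gcd(d,9)$.
\end{proof}

\end{document}
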